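\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newcommand{\Lo}{\otimes^{\mathbf L}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\DK}{DK}
\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\title{Bass' question fails in every degree and for every number of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bass asked whether $K_n(R)=K_n(R[t])$ implies $K_n(R)=K_n(R[t_1,t_2])$.
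Corti\~nas, Haesemeyer, Walker and Weibel gave a counterexample for $n=0$.
For every $n\in\Z$ and every $m\ge1$ we construct a normal domain whose $K_n$
is unchanged by adjoining $m$ variables but is changed by adjoining $m+1$.
For $n\le1$ we also give finitely generated algebras with this property, over
every field of finite transcendence degree over $\Q$. For $n\le 0$ these can be
taken to be normal Gorenstein domains with an isolated singularity.
\end{abstract}
\maketitle

\section{Introduction}

All rings in this paper are commutative $\Q$-algebras. In
\cite[Question (VI)$_n$]{Bass}, Bass asked:
\[
\text{Does } K_n(R)=K_n(R[t]) \text{ imply } K_n(R)=K_n(R[t_1,t_2])\,?
\]
For $n\in\Z$ and $m\ge1$, say that $R$ \emph{has property $B(n,m)$} if
\[
K_n(R)\longrightarrow K_n(R[t_1,\dots,t_j])
\]
is an isomorphism for $j\le m$ and is not an isomorphism for $j>m$.
A counterexample to Bass' question is a ring with property $B(n,1)$.

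\subsection*{Known results}
Corti\~nas, Haesemeyer, Walker and Weibel proved that the answer is positive,
for all $n$, when $R$ is essentially of finite type over a field of infinite
transcendence degree over $\Q$ \cite[Theorem 0.2(b)]{NK}. Gubeladze \cite{Gub}
gave another proof for algebras of finite type. In the other direction, the
main theorem of \cite{Neg} says that
\[
F[x,y,z]/(z^2+y^3+x^{10}+x^7y)
\]
has property $B(0,1)$ when $F$ is algebraic over $\Q$. A counterexample to the
version of the question for schemes is in \cite[\S4]{NK}. More recently, Shen
\cite[\S6]{Shen} followed the method of \cite{NK,Neg} to obtain further
examples, with both answers, from computations of Du Bois invariants.

To my knowledge, no commutative ring with property $B(n,m)$ was known for
$n\ge1$ or for $m\ge2$, and no counterexample was known over a field that is
transcendental over $\Q$.

\subsection*{New results}

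\begin{mainthm}\label{A}
Let $F$ be a field of finite transcendence degree $r$ over $\Q$. Let $n\in\Z$
and $m\ge1$.
\begin{enumerate}
\item There is a normal domain containing $F$ with property $B(n,m)$.
\item If $n\le1$, there is a finite union of linear subspaces of an affine space
over $F$ whose reduced coordinate ring has property $B(n,m)$.
\item If $n\le0$, there is a finitely generated graded normal Gorenstein
$F$-domain with property $B(n,m)$. It has dimension $r+m+2-n$ and an isolated
singularity.
\end{enumerate}
\end{mainthm}

So Bass' question has a negative answer for each $n$, and no fixed number of
variables suffices to test $K_n$-regularity. Part (2) and
\cite[Theorem 0.2(b)]{NK} together determine the ground fields over which the
answer is positive.

\begin{maincor}
Fix $n\le1$ and a field $F$ of characteristic zero. Bass' question for $K_n$ has
a positive answer for all finitely generated $F$-algebras if and only if $F$ has
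infinite transcendence degree over $\Q$.
\end{maincor}

The smallest example in part (2) is easy to describe. The skew-symmetric
$5\times5$ matrices with all row sums zero form a six-dimensional space. Those
having a zero row form a union of five three-dimensional subspaces. Its reduced
coordinate ring $R$ over $\Q$ satisfies
\[
K_1(R)=K_1(R[t])\ne K_1(R[t_1,t_2]).
\]

Theorem \ref{A} follows from the next result, where
$NK_q(R)=K_q(R[t])/K_q(R)$.

\begin{mainthm}\label{C}
Let $k\ge1$. There are $\Q$-algebras $R$ of each of the following kinds such
that, for all $q$ in the stated range,
\[
NK_q(R)\neq0\iff q\in\{-k,\,1-k\}.
\]
\begin{enumerate}
\item A domain such that $R\otimes_\Q F$ is a normal domain for every field
$F\supset\Q$. The range is all $q\in\Z$.
\item The reduced coordinate ring of a union of $2k+3$ linear subspaces. The
range is $q\le1$.
\item A finitely generated graded Gorenstein algebra of dimension $k+1$ that is
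geometrically integral and normal, with an isolated singularity. The range is
$q\le0$.
\end{enumerate}
\end{mainthm}

The three constructions are independent. Parts (2), (3) and (1) are proved in
Sections \ref{sec:lin}, \ref{sec:cone} and \ref{sec:all} respectively. In each
case $R$ is graded, and we arrange that only the part of weight one contributes
to $NK_q(R)$ in the stated range.

The rings in part (1) are not noetherian, and I do not know whether finitely
generated counterexamples exist for $n\ge2$. For a reduced curve over $\Q$,
formula \eqref{eq:NK} below shows that $NK_2=0$ exactly when $\Omega^1$ is
torsion-free. A counterexample of that kind for $n=2$ would therefore contradict
Berger's conjecture \cite{Berger}.

\section{Preliminaries, and the deduction of Theorem \ref{A}}

Differential forms and unadorned tensor products are over $\Q$.

For a separated scheme $X$ of finite type over $\Q$, put
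$D^p(X)=R\Gamma_{\mathrm{cdh}}(X,\Omega^p)$. We compute it with a fixed
injective resolution of the cdh sheaf associated with $\Omega^p$, so it is a
functorial complex in degrees $\ge0$. For any $\Q$-algebra $A$, define $D^p(A)$
as in \cite{NK}: it is the colimit of $D^p(\Spec A_0)$ over the finitely generated
subalgebras $A_0\subset A$. This functor commutes with filtered colimits.

Let $L^p_A$ be the $p$-th derived exterior power of the cotangent complex of
$A/\Q$. It lies in degrees $\le0$, with $H^0(L^p_A)=\Omega^p_A$, and $L^0_A=A$.
Following \cite[\S2]{Neg}, put
\[
C^p(A)=\cone\bigl(L^p_A\to D^p(A)\bigr),
\]
where the map is the composite through $\Omega^p_A$. Set
\[
T_n(A)=\bigoplus_{p\ge0}H^{p-n}\bigl(C^p(A)\bigr).
\]
We call $A$ \emph{ind-smooth} if it is a filtered colimit of smooth
$\Q$-algebras. Fields of characteristic zero are ind-smooth. We use the following
published facts.

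\begin{itemize}
\item[(F1)] For smooth $X$ we have $D^p(X)\simeq R\Gamma(X,\Omega^p_X)$
\cite[Corollary 2.5]{CHW}. Hence $L^p_A\simeq\Omega^p_A\simeq D^p(A)$ for
ind-smooth $A$.

\item[(F2)] The functor $D^p$ is insensitive to nilpotents. It has
Mayer--Vietoris triangles for abstract blow-up squares, including covers by two
closed subschemes \cite[Lemma 12.1]{SV}. Being sheaf cohomology, it satisfies
\v Cech descent for cdh covers.

\item[(F3)] $H^0(D^0(A))$ is the seminormalization of $A_{\mathrm{red}}$
\cite[Proposition 2.5]{NK}.

\item[(F4)] If a finite group $\Gamma$ acts on a smooth quasi-projective variety
$Y$ over a number field, pullback identifies $H^q(D^p(Y/\Gamma))$ with
$H^q(Y,\Omega^p_Y)^\Gamma$. This is \cite[5.12]{DB}, combined with
\cite[Lemma 2.1]{Neg} and flat base change.

\item[(F5)] For every $\Q$-algebra $A$ and every $n\in\Z$,
\begin{equation}\label{eq:NK}
NK_n(A)\cong T_n(A)\otimes t\Q[t].
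\end{equation}
This is \cite[Theorem 0.4]{NK}; see also \cite[Remark 2.9]{Shen}.

\item[(F6)] For every $\Q$-algebra $A$, the map
$K_n(A)\to K_n(A[t_1,\dots,t_j])$ is an isomorphism if and only if $NK_q(A)=0$
for all $q$ with $n-j<q\le n$ \cite[Theorem 0.1]{NK}.
\end{itemize}

Neither (F5) nor (F6) needs a noetherian hypothesis. We also need a K\"unneth
formula; compare \cite[\S\S6--7]{NK}.

\begin{lem}\label{kunneth}
If $B$ is ind-smooth, then
$T_n(A\otimes B)\cong\bigoplus_{i\ge0}T_{n-i}(A)\otimes\Omega^i_B$.
\end{lem}

\begin{proof}
Passing to colimits, we may assume that $A$ is of finite type and $B$ is smooth.
Multiplication of forms gives a map
\[
\bigoplus_i D^{p-i}(X)\otimes\Omega^i_B\longrightarrow D^p(X\times\Spec B),
\]
natural in $X$. By (F1) it is a quasi-isomorphism for smooth $X$. By (F2),
resolution of singularities and induction on dimension, it is one for all $X$.
It is compatible with the K\"unneth equivalence
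$\bigoplus_iL^{p-i}_A\otimes\Omega^i_B\simeq L^p_{A\otimes B}$. Hence
$C^p(A\otimes B)\simeq\bigoplus_iC^{p-i}(A)\otimes\Omega^i_B$, and the lemma
follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A} from Theorem \ref{C}]
Choose $k\ge1$ and $s\ge0$ with
\[
1-k+r+s=n-m.
\]
In parts (2) and (3), take $s=0$ and $k=r+m+1-n$, which is positive since $n\le1$.
Let $R$ be the ring in the corresponding part of Theorem \ref{C}, and let
$B=F[x_1,\dots,x_s]$. Then $R\otimes B$ has the required ring-theoretic
properties.

We have $\Omega^i_B\ne0$ exactly for $0\le i\le r+s$. By \eqref{eq:NK} and
Lemma \ref{kunneth}, for $q\le n$,
\[
NK_q(R\otimes B)\ne0\iff -k\le q\le 1-k+r+s=n-m.
\]
By (F6), $R\otimes B$ has property $B(n,m)$.
\end{proof}

\section{Unions of linear subspaces}\label{sec:lin}

Fix $k\ge1$. Put $j=k+1$, $\nu=2k+3$ and $I=\{1,\dots,\nu\}$. For $S\subset I$,
let $\Lambda_a(S)=\bigwedge^a\Q^S$. Let
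$\partial:\Lambda_a(S)\to\Lambda_{a-1}(S)$ be contraction with the functional
that sends every basis vector $e_v$ to $1$. Define
\[
W(S)=\ker\bigl(\partial:\Lambda_j(S)\to\Lambda_{j-1}(S)\bigr).
\]
These are subspaces of $W(I)$, and $W(S)\cap W(S')=W(S\cap S')$. Regard them as
affine spaces over $\Q$, and put
\[
X=\bigcup_{v\in I}W(I\smallsetminus\{v\})\ \subset\ W(I),
\]
with the reduced structure. Let $R=\cO(X)$. For $k=1$ this is the example in the
introduction.

A \emph{cube} is a covariant functor $G$ from the poset of subsets of $I$ to
$\Q$-vector spaces. Tensor products of cubes are taken objectwise. The total
complex of a cube is the chain complex
\[
\Kos_i(G)=\bigoplus_{|S|=\nu-i}G(S),
\]
with the usual alternating differential. This is the complex used to compute
homology of FI-modules in \cite{CE}. Write $H_i(G)$ for its homology. Short exact
sequences of cubes give long exact sequences in homology.

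\begin{lem}\label{cube}
Let $w\ge0$ and $i\ge1$. Then $H_i(W^{\otimes w})=0$, with the single exception
$H_{k+1}(W)\cong\Q$.
\end{lem}

\begin{proof}
For $A\subset I$, let $\one_A$ be the cube with value $\Q$ on the subsets
containing $A$, identity maps between these, and value $0$ elsewhere. If $A\ne I$,
choose $v\notin A$. Splitting the subsets according to whether they contain $v$
exhibits $\Kos(\one_A)$ as the cone of an isomorphism, so it is exact. The complex
$\Kos(\one_I)$ lies in degree $0$. Thus
\begin{equation}\label{eq:ind}
H_i(\one_A)=0\qquad\text{for all $A$ and all $i\ge1$.}
\end{equation}
Taking $A=\emptyset$ settles the case $w=0$.

Let $\delta$ be the cube with $\delta(\emptyset)=\Q$ and all other values zero.
The Koszul complex $(\Lambda_\bullet(S),\partial)$ is exact for
$S\ne\emptyset$. So there is an exact sequence of cubes
\begin{equation}\label{eq:res}
0\to W\to\Lambda_j\to\dots\to\Lambda_1\to\Lambda_0\to\delta\to0.
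\end{equation}
We have $\Lambda_a\cong\bigoplus_{|A|=a}\one_A$. Since $j<\nu$, the $j+1$ middle
terms have no homology at all. Hence $H_i(W)\cong H_{i+j+1}(\delta)$. The complex
$\Kos(\delta)$ is $\Q$ in degree $\nu$, and $\nu-j-1=k+1$. This settles $w=1$.

If $v\in S$, setting $e_v=0$ gives an isomorphism
$W(S)\cong\Lambda_j(S\smallsetminus\{v\})$. Its inverse is
$\omega\mapsto\partial(e_v\wedge\omega)$, and it is natural for subsets containing
$v$. Therefore, if $v\in A$,
\[
\one_A\otimes W\cong
\bigoplus_{A'\subset I\smallsetminus\{v\},\ |A'|=j}\one_{A\cup A'}.
\]
By induction on $u$, the cube $\Lambda_a\otimes W^{\otimes u}$ is a direct sum of
cubes $\one_A$ with $A\ne\emptyset$, for all $a\ge1$ and $u\ge0$. By
\eqref{eq:ind}, it has no homology in positive degrees.

Now let $w\ge2$, and tensor \eqref{eq:res} with $W^{\otimes(w-1)}$. Since
$W(\emptyset)=0$, we have $\delta\otimes W=0$. We obtain an exact sequence
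\[
0\to W^{\otimes w}\to\Lambda_j\otimes W^{\otimes(w-1)}\to\dots\to
\Lambda_1\otimes W^{\otimes(w-1)}\to W^{\otimes(w-1)}\to0.
\]
Dimension shifting gives, for $i\ge1$,
\[
H_i(W^{\otimes w})\cong H_{i+j}(W^{\otimes(w-1)})\cong\dots\cong H_{i+(w-1)j}(W).
\]
The last group is zero because $i+(w-1)j\ge k+2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(2)]
Consider the complex of global forms
\begin{equation}\label{eq:cech}
\Omega^p(W(I))\to\bigoplus_{|S|=\nu-1}\Omega^p(W(S))\to
\bigoplus_{|S|=\nu-2}\Omega^p(W(S))\to\cdots,
\end{equation}
with its first term in degree $-1$. By (F1) and repeated use of Mayer--Vietoris
for closed covers, the part in degrees $\ge0$ computes $D^p(X)$.

For a finite-dimensional vector space $V$, the weight $w$ part of $\Omega^p(V)$ is
$\Sym^{w-p}V^*\otimes\bigwedge^pV^*$. This is a natural direct summand of
$(V^*)^{\otimes w}$. For $w=1$ it is $V^*$ if $p\in\{0,1\}$, and zero otherwise.
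So the weight $w$ part of the $q$-th cohomology of \eqref{eq:cech} is a summand of
the dual of $H_{q+1}(W^{\otimes w})$. It is the whole dual if $w=1$ and $p\le1$.

Lemma \ref{cube} now has two consequences. First, for $q\ge1$ the group
$H^q(D^p(X))$ is $\Q$ if $q=k$ and $p\le1$, and is zero otherwise. Second,
$\Omega^p(W(I))\to H^0(D^p(X))$ is surjective. This surjection factors through
$\Omega^p_R$, so $H^0(C^p(R))=0$. Thus for all $q\ge0$,
\begin{equation}\label{eq:pattern}
H^q(C^p(R))\cong
\begin{cases}\Q& \text{if }q=k\text{ and }p\in\{0,1\},\\ 0&\text{otherwise.}\end{cases}
\end{equation}
For $n\le1$, the only summand of $T_n(R)$ not covered by \eqref{eq:pattern} is
$H^{-1}(C^0(R))$, which occurs for $n=1$. By (F3) it is the nilradical of $R$, which
is zero. So for $n\le1$ we have $T_n(R)\cong\Q$ if $n\in\{-k,1-k\}$, and $T_n(R)=0$
otherwise. Now apply \eqref{eq:NK}.
\end{proof}

\section{Normal isolated singularities}\label{sec:cone}

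Fix $k\ge1$ and pairwise coprime integers $r_1,\dots,r_k\ge4$. Let $A_{i,w}$ be the
space of rational $w$-fold differentials on $\mathbb P^1_\Q$ that are regular
outside $\{0,1,\infty\}$ and have poles of order at most $w(1-1/r_i)$ at these three
points. Our ring is the Segre product
\[
R=\bigoplus_{w\ge0}A_{1,w}\otimes\dots\otimes A_{k,w}.
\]
The calculation below is an equivariant version of the calculation for cones in
\cite{Cones}.

Let $F_0$ be a number field containing the $r_i$-th roots of unity for all $i$. Let
$Z_i$ be the Fermat curve of degree $r_i$ over $F_0$, and $\omega_i$ its canonical
bundle. The curve $Z_i$ has genus at least $3$. It is a Galois cover of
$\mathbb P^1$ with group $\Gamma_i=\mu_{r_i}^2$, branched exactly over
$0,1,\infty$, with ramification index $r_i$. Pulling back along a local equation
$t=s^{r_i}$ shows that $A_{i,w}\otimes F_0=H^0(Z_i,\omega_i^w)^{\Gamma_i}$.

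Put $Z=\prod Z_i$, $\Gamma=\prod\Gamma_i$ and $\omega=\omega_Z$. Then
\[
R':=R\otimes F_0=\Bigl(\bigoplus_{w\ge0}H^0(Z,\omega^w)\Bigr)^\Gamma .
\]
Since $\omega$ is ample, $R$ is finitely generated, geometrically integral and
normal, of dimension $k+1$.

The spaces $A_{i,1}$ and $A_{i,2}$ are the spaces of sections of line bundles of
degrees $-2$ and $-1$ on $\mathbb P^1$. Together with Serre duality, this gives
\begin{equation}\label{eq:curve}
\begin{gathered}
H^0(Z_i,\omega_i)^{\Gamma_i}=H^0(Z_i,\omega_i^2)^{\Gamma_i}=0,\qquad
H^1(Z_i,\omega_i)^{\Gamma_i}\cong F_0,\\
H^1(Z_i,\omega_i^w)=0\quad\text{for }w\ge2.
\end{gathered}
\end{equation}

Let $\pi:Y=\Spec_Z\bigl(\bigoplus_{w\ge0}\omega^w\bigr)\to Z$, and identify $Z$ with
the zero section of $Y$. The map $Y/\Gamma\to\Spec R'$ is proper. It is an
isomorphism away from the vertex, and its reduced fibre over the vertex is
$Z/\Gamma$.

\begin{lem}\label{gor}
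The ring $R$ is Gorenstein, and is smooth away from the vertex.
\end{lem}

\begin{proof}
It suffices to treat $R'$. The stabilizer of a geometric point of $Z_i$ is cyclic of
order $1$ or $r_i$, and acts faithfully on the fibre of $\omega_i$. The $r_i$ are
pairwise coprime, so the stabilizer of a geometric point of $Z$ acts faithfully on
the fibre of $\omega$. Hence $\Gamma$ acts freely on $Y\smallsetminus Z$, and the
punctured cone $(Y\smallsetminus Z)/\Gamma$ is smooth.

The canonical bundle of $Y$ is $\pi^*\omega^2$, which is equivariantly trivial on
$Y\smallsetminus Z$. So the punctured cone has trivial canonical bundle. As $R'$ is
normal, it remains to show that it is Cohen--Macaulay. This amounts to
$H^q(Z,\omega^w)^\Gamma=0$ for $0<q<k$ and all $w\in\Z$.

For $w<0$ and $w=1$, each $H^*(Z_i,\omega_i^w)^{\Gamma_i}$ is concentrated in degree
$1$. For $w=0$ and $w\ge2$, each is concentrated in degree $0$. The K\"unneth
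formula gives the required vanishing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(3)]
The bundle $\Omega^p_Z\otimes\omega^w$ is a direct sum of external products in which
$p$ factors are $\omega_i^{w+1}$ and the others are $\omega_i^w$. By
\eqref{eq:curve} and the K\"unneth formula:
\begin{itemize}
\item[(a)] if $w\ge2$ and $q\ge1$, then $H^q(Z,\Omega^p_Z\otimes\omega^w)=0$;
\item[(b)] $H^q(Z,\Omega^p_Z\otimes\omega)^\Gamma$ is $F_0$ for $(p,q)=(0,k)$, and is
zero for all other $(p,q)$.
\end{itemize}

Write $\pi_*\Omega^p_Y=\bigoplus_{w\ge0}\mathcal E^p_w$ for the weight decomposition.
Then $\mathcal E^p_0=\Omega^p_Z$, and restriction to the zero section is the
projection onto this summand. For $w\ge1$ there are equivariant exact sequences
\[
0\to\Omega^p_Z\otimes\omega^w\to\mathcal E^p_w\to\Omega^{p-1}_Z\otimes\omega^w\to0.
\]
Apply Mayer--Vietoris to $Y/\Gamma\to\Spec R'$, and use (F4) for $Y$ and $Z$. For
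$q\ge1$ this gives
\[
H^q(D^p(R'))\cong\bigoplus_{w\ge1}H^q(Z,\mathcal E^p_w)^\Gamma .
\]
By (a) and (b), this is $F_0$ if $q=k$ and $p\in\{0,1\}$, and zero otherwise.

For $n\le0$, the only remaining summand of $T_n(R')$ is $H^0(C^0(R'))$, which occurs
for $n=0$. It vanishes by (F3), since $R'$ is normal. Lemma \ref{kunneth} gives
$T_n(R')\cong T_n(R)\otimes F_0$. So for $n\le0$ we have $T_n(R)\ne0$ exactly when
$n\in\{-k,1-k\}$. Now apply \eqref{eq:NK}. In particular $R$ is singular, and by
Lemma \ref{gor} the singularity is isolated.
\end{proof}

\section{A normal domain with exactly two nonzero $NK$-groups}\label{sec:all}

We construct an ind-smooth ring $P$ and a module $E\ne0$ with
$\Omega^1_P\otimes_PE=0$ and $E\Lo_PE=0$. The ring $R$ will be the symmetric algebra
of a syzygy of $E$.

Two earlier ideas enter. Lemmas \ref{seed} and \ref{tower} adapt Gabber's
construction of a formally unramified non-reduced $\Q$-algebra, presented in
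\cite{MS}. Nonzero modules with zero derived tensor square, over an infinite tensor
product of rings, appear in work of Dwyer and Palmieri \cite{DP}.

\subsection{The base ring}

\begin{lem}\label{seed}
Let $a\ge2$. There are a polynomial ring $\Q[\mathbf u]$ in finitely many variables,
a quotient $B_a$ in which the variables are nilpotent, and a polynomial $f_a$ with
the following properties. All partial derivatives of $f_a$ vanish in $B_a$, and
$f_a^{a-1}\ne0=f_a^a$ in $B_a$.
\end{lem}

\begin{proof}
For $a=2$, take $f_2=g=u^5+v^5+u^2v^2$ and
\[
B_2=\Q[u,v]\big/\bigl((5u^4+2uv^2,\ 5v^4+2u^2v)+(u,v)^6\bigr).
\]
The partial derivatives of $g$ vanish in $B_2$, and so does $g^2$.

Define a linear functional $\lambda$ on $\Q[u,v]$ by $\lambda(u^5)=\lambda(v^5)=2$,
$\lambda(u^2v^2)=-5$, and $\lambda=0$ on all other monomials. The only monomial
multiple of $5u^4+2uv^2$ involving one of these three monomials is
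$5u^5+2u^2v^2$, and $\lambda$ kills it. By symmetry the same holds for the other
partial derivative. So $\lambda$ factors through $B_2$. Since $\lambda(g)=-1$, we have
$g\ne0$ in $B_2$.

In general, take $B_a=B_2^{\otimes(a-1)}$ and $f_a=g_1+\dots+g_{a-1}$, where $g_i$ is
$g$ in the $i$-th pair of variables. In $B_a$ we have
$f_a^{a-1}=(a-1)!\,g_1\cdots g_{a-1}\ne0$ and $f_a^a=0$.
\end{proof}

\begin{lem}\label{tower}
There are a ring $P_*$, which is a sequential colimit of polynomial rings over $\Q$,
elements $x,y\in P_*$, and a quotient ring $\bar P_*$ of $P_*$, such that
\[
x^2=y^2=0\ne xy\ \text{ in }\bar P_*,\qquad
\Omega^1_{P_*}\otimes_{P_*}\bar P_*=0.
\]
\end{lem}

\begin{proof}
We construct compatible surjections $P_l\to\bar P_l$, where $P_l$ is a polynomial
ring in finitely many variables, all nilpotent in $\bar P_l$. Start with
$P_0=\Q[x,y]$ and $\bar P_0=\Q[x,y]/(x^2,y^2)$.

Suppose $P_l=\Q[z_1,\dots,z_c]$. Choose $a\ge2$ with $z_i^a=0$ in $\bar P_l$ for all
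$i$. Then $\bar P_l$ is a quotient of $\Theta=(\Q[z]/(z^a))^{\otimes c}$. Put
\[
P_{l+1}=\Q[\mathbf u]^{\otimes c},\qquad
\bar P_{l+1}=\bar P_l\otimes_\Theta B_a^{\otimes c},
\]
where $z_i$ maps to $f_a$ in the $i$-th factor. The ring $\bar P_{l+1}$ is a quotient
of $B_a^{\otimes c}$. So it is a quotient of $P_{l+1}$ in which the variables are
nilpotent.

By Lemma \ref{seed}, the map $\Q[z]/(z^a)\to B_a$ is injective. It splits as a map of
modules, because $\Q[z]/(z^a)$ is self-injective. Hence $\Theta\to B_a^{\otimes c}$
splits as a map of $\Theta$-modules, and $\bar P_l\to\bar P_{l+1}$ is injective.
The map
\[
\Omega^1_{P_l}\otimes_{P_l}\bar P_l\longrightarrow
\Omega^1_{P_{l+1}}\otimes_{P_{l+1}}\bar P_{l+1}
\]
is zero, since the partial derivatives of $f_a$ vanish in $B_a$. Take the colimit
over $l$.
\end{proof}

Let $P=\bigotimes_{i\ge1}P_*$ and $\bar P=\bigotimes_{i\ge1}\bar P_*$ be the infinite
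tensor products, that is, the colimits of the finite ones. Write $x_i,y_i$ for $x,y$
in the $i$-th factor. The ring $P$ is a filtered colimit of polynomial rings, so each
$\Omega^a_P$ is a flat $P$-module. Define a flat $P$-module $J$ and a $P$-module $E$ by
\[
J=\varinjlim\bigl(P\xrightarrow{x_1y_1}P\xrightarrow{x_2y_2}P
\xrightarrow{x_3y_3}\cdots\bigr),\qquad E=\bar P\otimes_PJ.
\]

We also need a cover of $\Spec P$ on which $E$ vanishes. Let
\[
U=\Q[x,y/x]\times\Q[y,x/y],
\]
where $x,y$ are now indeterminates. This is the $\Q[x,y]$-algebra given by the two
standard charts of the blow-up of the origin. The map $\Spec U\to\mathbb A^2$ is a cdh
cover, because the charts cover the blow-up and the origin lifts to a chart. Note that
$xy\in(x^2,y^2)U$. Put
\[
P'=\varinjlim_l\ P\otimes_{\Q[x_1,y_1,\dots,x_l,y_l]}U^{\otimes l}.
\]

\begin{lem}\label{E}
The following hold.
\begin{enumerate}
\item $E\ne0$.
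\item $\Omega^a_P\otimes_PE=0$ for all $a\ge1$.
\item $J\otimes_PE=0$.
\item $E\Lo_PA=0$ for every $P'$-algebra $A$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The module $E$ is the colimit of copies of $\bar P$ under multiplication by the
$x_iy_i$. The element $1$ in the first copy survives, since each product
$x_1y_1\cdots x_ly_l$ is a tensor product over $\Q$ of nonzero elements.

(2) The module $\Omega^1_P\otimes_P\bar P$ is a direct sum of base changes of
$\Omega^1_{P_*}\otimes_{P_*}\bar P_*=0$. Taking exterior powers gives
$\Omega^a_P\otimes_P\bar P=0$.

(3) The module $J\otimes_PE$ is the colimit of copies of $\bar P$ under multiplication
by the elements $(x_iy_i)^2$, which are zero in $\bar P$.

(4) The module $\Tor^P_q(E,A)$ is the colimit of copies of $\Tor_q^P(\bar P,A)$ under
multiplication by the $x_iy_i$. The $A$-module $\Tor^P_q(\bar P,A)$ is killed by
$x_i^2$ and $y_i^2$, and $x_iy_i\in(x_i^2,y_i^2)A$. So all the transition maps are zero.
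\end{proof}

\subsection{The ring $R$}

Fix $k\ge1$. Choose a free resolution of the $P$-module $\bar P$ and tensor it with
$J$. This gives a flat resolution $V_\bullet\to E$ whose terms are direct sums of
copies of $J$. Put
\[
M=\ker(V_k\to V_{k-1}),\qquad R=\Sym_P(M).
\]
Set $V^i=V_{k-i}$ for $0\le i\le k$, and let $V^\bullet$ be the resulting cochain
complex in degrees $0,\dots,k$. The sequence
\[
0\to M\to V^0\to\dots\to V^k\to E\to0
\]
is exact, so
\begin{equation}\label{eq:cone}
\cone(M\to V^\bullet)\simeq E[-k].
\end{equation}

Let $\DK$ be the Dold--Kan functor from cochain complexes in degrees $\ge0$ to
cosimplicial modules \cite[\S8.4]{W}. Put
\[
G^\bullet=\DK(V^\bullet),\qquad S^\bullet=\Sym_P(G^\bullet).
\]
Each $G^i$ is a finite direct sum of terms of $V^\bullet$, so it is flat. By Lazard's
theorem, each $S^i$ is a filtered colimit of polynomial rings over $P$, hence
ind-smooth. There are coaugmentations $M\to G^\bullet$ and $R\to S^\bullet$. We regard
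simplicial and cosimplicial modules as complexes in the usual way.

We will compare both $L^p_R$ and $D^p(R)$ with the complex $\Omega^p_{S^\bullet}$.

\begin{lem}\label{powers}
For every $w\ge0$, the $w$-th derived tensor power of $M$ over $P$ is concentrated in
degree $0$. For $w\ne1$, the map $M^{\otimes_Pw}\to(G^\bullet)^{\otimes_Pw}$ to the
levelwise tensor power is a quasi-isomorphism.
\end{lem}

\begin{proof}
We may assume $w\ge2$. By Lemma \ref{E}(3), $V_i\otimes_PE=0$ for all $i$. Hence
$V^\bullet\Lo_PE=0$. Also $M\Lo_PE=0$, since the $V_i$ with $i>k$ form a flat
resolution of $M$.

In $M\Lo_P\cdots\Lo_PM$, replace the $w$ factors by $V^\bullet$ one at a time. By
\eqref{eq:cone}, the cone at each step is the derived tensor product of $E[-k]$ with
$w-1\ge1$ factors, each equal to $M$ or $V^\bullet$. So each cone is zero, and
\[
M\Lo_P\cdots\Lo_PM\simeq(V^\bullet)^{\otimes_Pw}.
\]
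The left side has cohomology in degrees $\le0$ and the right side in degrees $\ge0$.
Both are therefore concentrated in degree $0$, where they equal $M^{\otimes_Pw}$.
Finally, the Eilenberg--Zilber theorem gives an equivalence
$(V^\bullet)^{\otimes_Pw}\simeq(G^\bullet)^{\otimes_Pw}$ that is the identity in
degree $0$.
\end{proof}

\begin{prop}\label{L}
The cone of $L^p_R\to\Omega^p_{S^\bullet}$ is quasi-isomorphic to $E[-k]$ for
$p\in\{0,1\}$, and is acyclic for $p\ge2$.
\end{prop}

\begin{proof}
For a $P$-module $H$, put $\Sigma_{c,b}(H)=\Sym^c_PH\otimes_P\bigwedge^b_PH$. Since
$\Q\subset P$, this is a natural direct summand of $H^{\otimes_P(b+c)}$.

Choose a simplicial resolution $H_\bullet\to M$ by free $P$-modules. By
Lemma \ref{powers}, $\Sigma_{c,b}(H_\bullet)$ is a resolution of $\Sigma_{c,b}(M)$ for
all $b$ and $c$. By the same lemma, the composite
\begin{equation}\label{eq:schur}
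\Sigma_{c,b}(H_\bullet)\to\Sigma_{c,b}(M)\to\Sigma_{c,b}(G^\bullet)
\end{equation}
is a quasi-isomorphism when $b+c\ne1$. When $b+c=1$, its cone is $E[-k]$ by
\eqref{eq:cone}.

Taking $b=0$ shows that $\Sym_P(H_\bullet)\to R$ is a simplicial resolution by
ind-smooth algebras. Hence $L^p_R\simeq\Omega^p_{\Sym_P(H_\bullet)}$, and the map in
the statement is the composite
\[
\Omega^p_{\Sym_P(H_\bullet)}\to\Omega^p_R\to\Omega^p_{\Sym_P(G^\bullet)}.
\]

For a flat $P$-module $H$ there is a natural exact sequence of flat
$\Sym_PH$-modules
\[
0\to\Omega^1_P\otimes_P\Sym_PH\to\Omega^1_{\Sym_PH}\to(\Sym_PH)\otimes_PH\to0.
\]
It gives $\Omega^p_{\Sym_PH}$ a natural finite filtration with graded pieces
\[
\bigoplus_{c\ge0}\Omega^a_P\otimes_P\Sigma_{c,p-a}(H),\qquad 0\le a\le p.
\]
Our map respects these filtrations. On graded pieces it is the direct sum of the maps
\eqref{eq:schur}, with $b=p-a$, tensored with the flat module $\Omega^a_P$.

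The cone of such a summand is acyclic unless $b+c=1$. In that case it is
$\Omega^a_P\otimes_PE[-k]$, which vanishes for $a\ge1$ by Lemma \ref{E}(2). The only
remaining triples are $(a,b,c)=(0,0,1)$, for $p=0$, and $(a,b,c)=(0,1,0)$, for $p=1$.
Each contributes one copy of $E[-k]$.
\end{proof}

\begin{prop}\label{D}
The map $D^p(R)\to\Tot D^p(S^\bullet)$ is a quasi-isomorphism for every $p$.
\end{prop}

\begin{proof}
All multiple complexes below are bounded below in each direction. So their
totalizations preserve levelwise quasi-isomorphisms and commute with filtered
colimits. For a $P$-algebra $A$, put
\[
\Phi(A)=\cone\bigl(D^p(R\otimes_PA)\to\Tot D^p(S^\bullet\otimes_PA)\bigr).
\]
We must show that $\Phi(P)$ is acyclic.

\smallskip\noindent
\emph{Step 1: reduction to $P'$-algebras.}
Let $A^\bullet$ be the \v Cech nerve of $P\to P'$, so that
$A^i=P'\otimes_P\dots\otimes_PP'$ with $i+1$ factors. We claim that for every
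$P$-algebra $B$,
\[
D^p(B)\simeq\Tot D^p(B\otimes_PA^\bullet).
\]
Fix $l$, and let $B_0\subset B$ be a finitely generated $\Q$-subalgebra containing the
images of $x_1,y_1,\dots,x_l,y_l$. The map
\[
B_0\to B_0\otimes_{\Q[x_1,y_1,\dots,x_l,y_l]}U^{\otimes l}
\]
defines a cdh cover of schemes of finite type, so $D^p$ satisfies \v Cech descent for
it. Taking the colimit over $B_0$ and then over $l$ proves the claim.

Applying the claim to $B=R$ and to each $B=S^i$ gives
$\Phi(P)\simeq\Tot\Phi(A^\bullet)$. So it suffices to show that $\Phi(A)$ is acyclic
for every $P'$-algebra $A$.

\smallskip\noindent
\emph{Step 2: the case of a $P'$-algebra $A$.}
By Lemma \ref{E}(4), the complex
\[
\cdots\to V_1\otimes_PA\to V_0\otimes_PA\to0
\]
is exact. Its terms are flat over $A$, so by induction from the right all its cycle
modules are flat. Put $Q^\bullet=V^\bullet\otimes_PA$. Since
$M=\coker(V_{k+2}\to V_{k+1})$, the sequence
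\[
0\to M\otimes_PA\to Q^0\to\dots\to Q^k\to0
\]
is exact. The cycle modules $Z^i\subset Q^i$ are flat, with $Z^0=M\otimes_PA$ and
$Z^k=Q^k$.

For a cochain complex $N^\bullet$ of $A$-modules in degrees $\ge0$, put
\[
\Psi(N^\bullet)=\Tot D^p\bigl(\Sym_A\DK(N^\bullet)\bigr).
\]
The functor $\Psi$ commutes with filtered colimits. It also sends homotopy
equivalences to quasi-isomorphisms. Indeed, $\DK$ sends them to cosimplicial homotopy
equivalences, and these are preserved by any functor applied levelwise, in particular
by each $H^qD^p(\Sym_A(-))$.

Let $\tau_i=(Q^0\to\dots\to Q^{i-1}\to Z^i)$ be the canonical truncation. Then $\tau_0$
is $M\otimes_PA$ in degree $0$, and $\tau_k=Q^\bullet$. Thus $\Phi(A)$ is
quasi-isomorphic to the cone of $\Psi(\tau_0)\to\Psi(\tau_k)$. It suffices to show
that $\Psi(\tau_{i-1})\to\Psi(\tau_i)$ is a quasi-isomorphism for $1\le i\le k$.

By Lazard's theorem, $Z^i=\varinjlim Z_\alpha$ is a filtered colimit of finite free
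modules. Let
\[
\tau_{i,\alpha}=\bigl(Q^0\to\dots\to Q^{i-2}\to
Q^{i-1}\times_{Z^i}Z_\alpha\to Z_\alpha\bigr),
\]
where for $i=1$ only the last two terms are present. Then
$\varinjlim\tau_{i,\alpha}=\tau_i$. The last map of $\tau_{i,\alpha}$ is surjective
with kernel $Z^{i-1}$, and it splits because $Z_\alpha$ is free. Hence
\[
\tau_{i,\alpha}\cong\tau_{i-1}\oplus\bigl(Z_\alpha\xrightarrow{\ =\ }Z_\alpha\bigr).
\]
So the canonical inclusions $\tau_{i-1}\to\tau_{i,\alpha}$, which are compatible as
$\alpha$ varies, are homotopy equivalences. Apply $\Psi$ and take the colimit over
$\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(1)]
There is a commutative square
\[
\begin{array}{ccc}
L^p_R&\longrightarrow&D^p(R)\\[2pt]
\downarrow&&\downarrow\\[2pt]
\Omega^p_{S^\bullet}&\longrightarrow&\Tot D^p(S^\bullet).
\end{array}
\]
The bottom map is a quasi-isomorphism by (F1), and the right map is one by
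Proposition \ref{D}. Proposition \ref{L} therefore gives
\[
C^0(R)\simeq C^1(R)\simeq E[-k],\qquad C^p(R)\simeq0\quad\text{for }p\ge2.
\]
By \eqref{eq:NK}, for every $n\in\Z$,
\[
NK_n(R)\cong
\begin{cases}E\otimes t\Q[t]&\text{if }n\in\{-k,1-k\},\\0&\text{otherwise.}\end{cases}
\]
These two groups are nonzero by Lemma \ref{E}(1).

It remains to show that $R\otimes F$ is a normal domain for every field $F\supset\Q$.
Since $k\ge1$, the case $p=0$ of Proposition \ref{L} gives $R=H^0(S^\bullet)$. So
$R\otimes F$ is the equalizer of the two coface maps
\[
d^0,d^1:S^0\otimes F\longrightarrow S^1\otimes F.
\]
These maps are injective, since the codegeneracy is a retraction of both. The rings
$S^i\otimes F$ are filtered colimits of polynomial rings over $F$, so they are normal
domains. In particular $R\otimes F$ is a domain.

Suppose that $z=a/b$ is integral over $R\otimes F$, where $a,b\in R\otimes F$ and
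$b\ne0$. Then $z\in S^0\otimes F$, and
\[
d^0(b)\,d^0(z)=d^0(a)=d^1(a)=d^1(b)\,d^1(z)=d^0(b)\,d^1(z).
\]
Since $d^0(b)\ne0$, we get $d^0(z)=d^1(z)$. Thus $z\in R\otimes F$, so $R\otimes F$ is
normal.
\end{proof}

\end{document}
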